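\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Lie}{\mathscr L}
\newcommand{\B}{\mathcal B}
\newcommand{\bd}{\partial}

\begin{document}

\title[A short proof of the equivariant $\Pi$-$\Pi$ theorem]
{A short proof of the equivariant $\Pi$-$\Pi$ theorem for compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $\Pi$-$\Pi$ theorem of Costenoble and Waner for actions of compact Lie groups. We do ordinary surgery on orbit manifolds and measure its effect in the ordinary homology of Borel constructions. As a result, (1) the only duality needed is the nonequivariant Poincar\'e duality of the fixed sets, (2) one family of dual discs finishes the argument in both parities, and (3) the numerical gap and stability hypotheses can be weakened. The original statement needs two provisos, which its proof uses tacitly. We show by example that it is false if either is omitted.
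\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Wall's $\pi$-$\pi$ theorem \cite{Wall} says that high-dimensional surgery is unobstructed when the target has the same fundamental groupoid as its boundary. Equivariant versions go back to Dovermann, Petrie, and Rothenberg \cite{Pe,DP,DR}, and L\"uck and Madsen \cite{LM} developed surgery for finite group actions whose fixed sets need not be simply connected. For compact Lie groups and arbitrary fundamental groups the theorem is due to Costenoble and Waner \cite[Theorem 8.1]{CW}. They carry out Wall's argument in the homology theories of \cite{CWbook}, which are graded on representations of the fundamental groupoid and take coefficients in modules over a stable version of it. More recent work treats equivariant Poincar\'e duality homotopically \cite{HKK} and constructs isovariant structures for semifree actions of finite groups, under a stronger gap hypothesis \cite{KK}. We know of no other proof of the theorem for compact Lie groups.

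Our aim is a proof that uses only the tools of ordinary surgery. As usual, we treat one fixed set at a time, so we have a map $P\to Y$ of spaces with an action of a Weyl group $W$, and it is already an equivalence on the singular sets. We pass to Borel constructions. There each free $W$-cell becomes a single cell, and one application of the Serre spectral sequence shows that, after preliminary surgery, $Y$ is obtained from $P$ by attaching free cells of one dimension. Ordinary duality in $P$ then supplies discs dual to the attaching spheres. In even dimensions we cut these discs out. In odd dimensions we use their boundaries to embed the spheres in $\bd P$, and attach the cells as handles. The discs can be kept off the singular set, even when equality holds in the gap hypothesis, because every singular stratum reaches the boundary. Equivariant homology appears once, in Proposition~\ref{prop:compare}, and only to unpack the definition of Poincar\'e pair used in \cite{CW}.

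The induction on isotropy groups and the passage to orbit manifolds are standard, and are used in \cite{CW}. The fundamental group of the Borel construction has long served as the group for equivariant surgery with finite $G$ (see \cite{Mo}), and spectral sequences were used to study the kernel when $W$ is infinite in \cite{Pe} and \cite[\S7]{CW}. Our bundle data include both those of \cite{CW} and the unstable data of \cite{LM}. Handle subtraction, piping, and the formula we use to correct intersection numbers are Wall's. We do not use his $\pi$-$\pi$ theorem, or any result of \cite{CW}.

One warning is needed: \cite[Theorem 8.1]{CW} is not correct as printed. Its gap hypothesis says nothing about nested isotropy groups whose fixed sets have equal dimension, and its stability hypothesis says nothing about representations that occur in the bundle data but not in the tangent spaces. Examples~\ref{ex:isotropy} and~\ref{ex:bundle} show that each omission makes the statement false. Corollary~\ref{cor:CW} is their theorem with these two points repaired, and Theorem~\ref{thm:main} is more general.

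\section{Normal Maps and Poincar\'e Duality}

Throughout, $G$ is a compact Lie group, $M$ is a compact smooth $G$-manifold, and $(X,\bd X)$ is a finite $G$-CW pair. Subgroups are closed, $WH=NH/H$, $\Lie(G/H)$ is the tangent representation of $G/H$ at $eH$, and $|-|$ denotes dimension. We round corners and replace maps by mapping cylinder inclusions without comment.

\begin{definition}
A \emph{normal map} consists of a $G$-map $f\colon (M,\bd M)\to(X,\bd X)$, two $G$-vector bundles $\xi$ and $\eta$ over $X$, and an isomorphism
\[
 t\colon TM\oplus f^*\xi\cong f^*\eta .
\]
Adding the same bundle to $\xi$ and $\eta$ gives a \emph{stably equivalent} normal map. A \emph{normal cobordism} is a cobordism of $G$-manifolds with boundary, over $(X,\bd X)$, across which $t$ extends stably.
\end{definition}

Since $\eta$ has a complement, we could take it to be trivial, as in \cite{CW}. The extra freedom allows $\xi$ to be small. We write $\tau=\eta-\xi$. When $X$ is given as a Poincar\'e pair of dimension $\tau$, it is understood that this is the same $\tau$ and that $t$ provides the identification of dimensions.

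For a component $Y$ of $X^H$, put
\[
 \bd Y=Y\cap\bd X,\qquad P=M^H\cap f^{-1}Y,\qquad m=|\eta^H|-|\xi^H| ,
\]
and let $\omega$ be the orientation system of $\eta^H-\xi^H$ on $Y$. Then $P$ is an $m$-manifold, and $t$ gives it a fundamental class $[P]$ with coefficients in $\omega$.

\begin{definition}
A normal map has \emph{degree one on fixed sets} if, for all $H$ and $Y$, the class $f_*[P]$ makes $(Y,\bd Y)$ a Poincar\'e pair. That is, cap product with it gives isomorphisms $H^i(Y;\B)\cong H_{m-i}(Y,\bd Y;\B\otimes\omega)$ for all local systems $\B$, and its boundary does the same for $\bd Y$.
\end{definition}

This property is preserved by normal cobordism, and it is all the duality we need. The next result is a comparison of definitions. It is also observed in \cite[Proposition 2.4]{CW}, where the filtration below appears as a spectral sequence.

\begin{proposition}\label{prop:compare}
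A degree one normal map to a $G$-Poincar\'e duality pair, in the sense of \cite{CW}, has degree one on fixed sets.
\end{proposition}

\begin{proof}
The assumption is that cap product with $[X]=f_*[M]$ is an isomorphism from ordinary cohomology $H_G^*(X;\overline T)$ to dual homology $\mathscr H^G_{\tau-*}(X,\bd X;\overline T)$ for each represented coefficient system $\overline T$, and similarly for $\bd X$. The chain complexes are finite and free, so the same holds for every $\overline T$. We use three facts from \cite{CWbook}. Both theories are represented by the Eilenberg--Mac\,Lane $G$-spectrum $H\overline T$ over $X$. The cap product is induced by the action of $H\overline A$, where $\overline A$ is the Burnside system. The class $[M]$ restricts to the ordinary fundamental class of each fixed set.

Let $\Phi^H$ be the geometric fixed point functor from $G$-spectra over $X$ to spectra over $X^H$. Given a local system $\B$ on $X^H$, let $E$ be the image of its Eilenberg--Mac\,Lane spectrum under the right adjoint of $\Phi^H$. The $E$-cohomology of a $G$-space $Z$ over $X$ is $H^*(Z^H;\B)$. Its $E$-homology is $H_*(Z^H;\B)$: it suffices to check this on orbits, where it holds because $\Phi^H$ takes the dual of $G/L$ to the dual of $(G/L)^H$. The map $\Phi^HH\overline A\to H\Z$ makes $H\overline A$ act on $E$, and the resulting cap product with $[X]$ is the ordinary one with $f_*[M^H]$.

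The $i$th homotopy group of $E$ at an orbit $G/L$ is $H^{-i}((G/L)^H;\B)$, which vanishes unless $-|G|\le i\le0$. So the connective covers of $E$ form a finite filtration whose layers are suspensions of spectra $H\overline T$. Since $H\overline A$ is connective, it acts on this filtration, and the five lemma gives duality for $E$. The same argument applies to $\bd X$.
\end{proof}

\begin{definition}
We call $(H,Y)$ an \emph{isotropy component} if some point of $Y$ or of $P$ has isotropy group exactly $H$. Its \emph{orbit dimension} is $n(H,Y)=m-|WH|$. For an irreducible real representation $A$ of $H$, let $d_A=|\operatorname{End}_H(A)|$, and let $s_A$ be the multiplicity of $A$ in the slice $\tau_y-\Lie(G/H)$, where $y\in Y$.
\end{definition}

\begin{condition}\label{cond}
For every isotropy component $(H,Y)$, with $n=n(H,Y)$:
\begin{enumerate}
\item $n\ge6$;
\item $n\ge 2n(L,Y')$ for every isotropy component $(L,Y')$ with $L\supsetneq H$ and $Y'\subset Y$; and
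\item $d_A(s_A+1)\ge\lfloor n/2\rfloor+2$ for every nontrivial irreducible $A$ that occurs in $\xi_y\oplus\Lie(G/H)$.
\end{enumerate}
\end{condition}

\section{The Orbit Manifold}\label{sec:orbit}

From here through the proof of Theorem~\ref{thm:main}, $f$ has degree one on fixed sets and satisfies Condition~\ref{cond}, and each $\bd X^H\to X^H$ is an equivalence of fundamental groupoids.

Recall that $(M,\bd M)$ is a finite $G$-CW pair \cite{Il}. By the equivariant Whitehead theorem \cite{Lu}, a map of $G$-CW complexes is a $G$-homotopy equivalence if it is a weak equivalence on $L$-fixed sets for every isotropy group $L$ of its source or target. List the finitely many conjugacy classes of isotropy groups of $M$ and $X$, with larger groups first. Fix $H$ in the list, and assume inductively that $f^L$ is a homotopy equivalence of pairs for every earlier $L$.

Fix a component $Y$ of $X^H$, let $W\le WH$ be its stabilizer, and put $w=|W|=|WH|$. Write $p\colon P\to Y$ and $\bd p\colon\bd P\to\bd Y$ for the restrictions of $f$. The space $\bd Y$ is connected and nonempty, so $P$ and $\bd P$ are nonempty by the degree condition. Let $\Sigma\subset P$ and $Y^s\subset Y$ consist of the points with isotropy strictly larger than $H$. Then $P$ and $Y$ are obtained from $\Sigma$ and $Y^s$ by attaching finitely many free $W$-cells.

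\begin{lemma}\label{lem:sing}
The map $\Sigma\to Y^s$ is a homotopy equivalence, as is its restriction to the boundaries.
\end{lemma}

\begin{proof}
In $M$ and in $X$, take the subcomplex of points whose isotropy strictly contains a conjugate of $H$. The Whitehead theorem and the inductive hypothesis show that $f$ restricts to a $G$-homotopy equivalence between them. Now take $H$-fixed points over $Y$. The boundaries are treated in the same way.
\end{proof}

If $(H,Y)$ is not an isotropy component, this says that $p$ is already an equivalence of pairs. So assume that it is one, and put
\[
 n=m-w,\qquad k=\lfloor n/2\rfloor,\qquad l=n-k,\qquad P_0=P-\Sigma,\qquad Q=P_0/W .
\]
Thus $3\le k\le l\le k+1$, and $Q$ is a smooth $n$-manifold with boundary, usually not compact.

\begin{lemma}\label{lem:position}
\begin{enumerate}
\item The inclusions $P_0\to P$ and $\bd P_0\to\bd P$ are $(l-1)$-connected.
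\item $H_i(P,P_0\cup\bd P;\B)=0$ for all $i\le l$ and all $\B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Stratify $\Sigma$ by $G$-orbit type. Let $x$ be a point of a stratum $S$, with isotropy $L$, and let $(L,Y')$ be the isotropy component containing $f(x)$. By the slice theorem, $S$ is a submanifold transverse to $\bd P$ whose dimension at $x$ is
\[
 |\Lie(G/L)^H|+n(L,Y')\le |\Lie(G/H)^H|+n/2=w+n/2 .
\]
So its codimension $c$ is at least $l$, and (1) follows by general position.

Let $P'$ be the part of $M^L$ over $Y'$. By induction $(P',\bd P')\simeq(Y',\bd Y')$, so $P'$ is connected and has nonempty boundary. By (1), applied to $(L,Y')$, the same is true of $P'_0$. As $x\in P_0'\subset S$, every component of $S$ meets $\bd P$. Now remove the strata from $P$ one at a time, deepest first. By the Thom isomorphism, a component $S$ contributes $H_{i-c}(S,\bd S)$, with some local coefficients, to the group in (2). This is zero for $i\le c$, since $\bd S\ne\emptyset$.
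\end{proof}

For a $W$-space $Z$, write $\bar Z=EW\times_WZ$. A $W$-map and its Borel construction have the same homotopy fibers, hence the same relative homotopy groups. Attaching a free cell $W\times D^i$ to $Z$ attaches one $i$-cell to $\bar Z$. A classifying map $P_0\to EW$, together with $p$, gives a map
\[
 g\colon(Q,\bd Q)\to(\bar Y,\bd\bar Y),
\]
which is equivalent to the restriction of $\bar p$ to $\bar P_0$. Put
\[
 \pi=\pi_1Y=\pi_1\bd Y,\qquad \Gamma=\pi_1\bar Y=\pi_1\bd\bar Y,\qquad \Lambda=\Z\Gamma .
\]
Call $p$ a \emph{$\Pi$-equivalence} if $p$ and $\bd p$ are both equivalences of fundamental groupoids. In that case $Q$ and $\bd Q$ are connected with fundamental group $\Gamma$, by Lemma~\ref{lem:position}(1).

We use the ordinary surgery kernels
\begin{gather*}
 K_i(P)=H_{i+1}(Y,P),\qquad K_i(\bd P)=H_{i+1}(\bd Y,\bd P),\\
 K_i(P,\bd P)=H_{i+1}(Y,P\cup\bd Y),
\end{gather*}
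where $P\cup\bd Y$ is the homotopy pushout along $\bd P$. Coefficients are $\Z\pi$ unless shown. These groups form a long exact sequence. As for any map of degree one \cite[Lemma 2.2]{Wall}, $K_i(P,\bd P;\B)$ is the kernel of the split surjection $p_*$ on $H_i(P,\bd P;\B)$, and there is an isomorphism
\begin{equation}\label{eq:duality}
 K_i(P,\bd P;\B)\cong H^{m-i+1}(Y,P;\B\otimes\omega),\qquad u\mapsto\delta u^*,
\end{equation}
where $u^*\in H^{m-i}(P;\B\otimes\omega)$ is the Poincar\'e dual of $u$.

\section{The Surgery Step}

We need three classical facts. Let $N$ be a smooth $d$-manifold, and let $h$ be a map out of $N$ along which the stable tangent bundle is pulled back. No duality in the target is assumed, and $N$ need not be compact.

\begin{enumerate}
\item[(W1)] For $j\le d-2$, an element of $\pi_{j+1}(h)$ determines a regular homotopy class of immersions $S^j\times D^{d-j}\to N$. Any embedding in this class can be used to do normal surgery on the element. If $2j<d$, finitely many elements can be represented by disjoint embeddings. For a map of pairs, an element of $\pi_{j+1}(h,\bd h)$ gives an immersed $j$-disc bounding the immersion determined by its image in $\pi_j(\bd h)$ \cite[Theorems 1.1 and 1.3]{Wall}.

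\item[(W2)] Suppose that $d=2k\ge6$ and that $\bd N\to N$ is an equivalence of fundamental groupoids. Then finitely many maps $(D^k,S^{k-1})\to(N,\bd N)$ are homotopic, as maps of pairs, to disjoint embeddings. This is the piping of double points to the boundary \cite[Chapter 4]{Wall}.

\item[(W3)] Suppose that $d=2k\ge6$ and that $N$ is connected. Intersections and self-intersections of the immersions in (W1) define a $(-1)^k$-hermitian form $\lambda$ on $\pi_{k+1}(h)$, with values in $\Z\pi_1N$ and linear in the second variable, and a function $\mu$ with values in $\Z\pi_1N/\{a-(-1)^k\bar a\}$. They satisfy
\[
 \mu(x+y)=\mu(x)+\mu(y)+\lambda(x,y),\qquad \mu(xa)=\bar a\mu(x)a .
\]
Elements $x_i$ with $\mu(x_i)=0$ and $\lambda(x_i,x_j)=0$ for $i\ne j$ are represented by disjoint embeddings \cite[Theorem 5.2]{Wall}.
\end{enumerate}

These facts apply to $g$ and $\bd g$. Indeed, $TP_0$ is the sum of the pullback of $TQ$ and the adjoint representation $\Lie(W)$. So the $H$-fixed part of $t$ identifies $TQ$ stably with the pullback of the Borel construction of $\eta^H-\xi^H-\Lie(W)$.

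\begin{lemma}\label{lem:lift}
A normal surgery on $g$ or $\bd g$, along a sphere of dimension $j\le k$, is induced by an equivariant normal surgery on $M$ or $\bd M$.
\end{lemma}

\begin{proof}
We treat $g$; the argument for $\bd g$ is the same. The surgery consists of an embedding of $S=S^j\times D^{n-j}$ in $Q$, together with extensions of $g$ and of the stable bundle isomorphism over $D=D^{j+1}\times D^{n-j}$. Lift $D\to\bar Y$ to $EW\times Y$. This gives a map $D\to Y$ and a compatible lift $S\to P_0$, hence an embedding of $G/H\times S$ in $M$. Let $\nu$ be its normal bundle, restricted to $S$. It has no $H$-fixed part.

Trivialize $\xi$ and $\eta$ over $D$ as $H$-bundles. Let $E$ and $F$ be the complements of the fixed subspaces in $\xi_y\oplus\Lie(G/H)$ and in $\eta_y$. Over $S$, the nonfixed part of $t$ is an isomorphism $\nu\oplus E\cong F$. Its restriction to $E$ is a map from $S\simeq S^j$ to the space of $H$-monomorphisms $E\to F$. That space is a product of real, complex, and quaternionic Stiefel manifolds, one for each irreducible $A$ in $E$. The factor for $A$ is $(d_A(s_A+1)-2)$-connected, hence $k$-connected by Condition~\ref{cond}(3). After a homotopy of $t$, the restriction is therefore a constant inclusion, and $t$ identifies $\nu$ with the trivial bundle with fiber $V=F-E$.

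Use this trivialization to attach the handle $G\times_H(D\times D(V))$ to $M\times I$. In these coordinates the nonfixed part of $t$ is constant, so it extends over $D$. The fixed part extends by assumption. The handle deformation retracts equivariantly onto the union of $G/H\times D$ and the attaching region, so $f$ and $t$ extend over it.
\end{proof}

We realize a surgery on $\bd M$ by gluing its trace to $M$. This is a normal cobordism for a general reason: if $M_1\subset M_2$ has codimension zero and the closure of its complement maps to $\bd X$, then $M_2\times I$ is a normal cobordism between the two.

The same remark lets us subtract handles. A \emph{compressible $j$-disc} is a map $(D^j,S^{j-1})\to(P_0,\bd P_0)$ together with a homotopy, rel $S^{j-1}$, of its image in $Y$ into $\bd Y$. It represents an element of $K_j(P,\bd P)$. Suppose that finitely many such discs project to disjoint embedded discs in $Q$, transverse to $\bd Q$. Their orbits are disjoint copies of $G/H\times D^j$ in $M$. We use the given homotopies to deform $f$, rel $\bd M$, until it takes an invariant tubular neighborhood of these into $\bd X$. Then we delete that neighborhood. We call this \emph{subtracting} the discs.

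The handles added or subtracted have no $L$-fixed points for earlier $L$, and they change $M^H$ only over the orbit of $Y$. On $P$ they are free $W$-handles, and surgery on an $i$-sphere adds a free $(i+1)$-cell to form the trace. Each point of an added handle is joined to $M$ through points with the same isotropy, so no new isotropy components appear. Thus both operations preserve all our standing assumptions.

\begin{lemma}\label{lem:subtract}
Let $p$ be a $\Pi$-equivalence, and let $p'\colon P'\to Y$ be the result of subtracting $j$-discs, where $2\le j\le k$.
\begin{enumerate}
\item Up to homotopy, $P$ is obtained from $P'$ by attaching one free $(n-j)$-cell normal to each disc.
\item $p'$ is a $\Pi$-equivalence.
\item $K_i(P',\bd P')=K_i(P,\bd P)$ for $i<j$, and $K_j(P',\bd P')$ is a quotient of $K_j(P,\bd P)$ in which the classes of the discs vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
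Part (1) is the dual description of the handles. It gives (2) for $P'$, since $n-j\ge3$. The boundary changes by a surgery whose trace maps to $\bd Y$. This trace is obtained from $\bd P$ by attaching free $j$-cells, and from $\bd P'$ by attaching free $(n-j)$-cells. The first description shows that it is connected with fundamental group $\pi$, and the second shows the same for $\bd P'$. For (3), let $U$ be the union of the handles in $P$. Excision gives an exact sequence
\[
 H_i(U,U\cap\bd P)\to K_i(P,\bd P)\to K_i(P',\bd P')\to H_{i-1}(U,U\cap\bd P),
\]
and the homology of $(U,U\cap\bd P)$ vanishes below degree $j$.
\end{proof}

The next lemma produces the discs. General position alone would not be enough when $j=l$, since $\Sigma$ may have codimension exactly $l$.

\begin{lemma}\label{lem:discs}
Let $2\le j\le l$. Suppose that $p$ is a $\Pi$-equivalence, that $\bd p$ is $(j-1)$-connected, and that $K_i(P,\bd P)=0$ for $i<j$. Then every element of $K_j(P,\bd P)$ is represented by a compressible disc.
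\end{lemma}

\begin{proof}
Form the homotopy pushouts $R=P\cup_{\bd P}\bd Y$ and $R_0=P_0\cup_{\bd P_0}\bd Y$. Both have fundamental group $\pi$, so $K_j(P,\bd P)=\pi_{j+1}(Y,R)$ by the Hurewicz theorem. By excision, $H_*(R,R_0)=H_*(P,P_0\cup\bd P)$, so $(R,R_0)$ is $l$-connected by Lemma~\ref{lem:position}(2). Hence the given element is represented by a map $(D^{j+1},S^j)\to(Y,R_0)$.

The pair $(P_0,\bd P_0)$ is $1$-connected and $\bd P_0\to\bd Y$ is $(j-1)$-connected. By homotopy excision \cite[Theorem 4.23]{Ha}, $\pi_j(P_0,\bd P_0)\to\pi_j(R_0,\bd Y)$ is onto. So we can deform $S^j$ until one hemisphere lies in $P_0$, the other lies in $\bd Y$, and the equator lies in $\bd P_0$. The first hemisphere is the disc we want, and $D^{j+1}$ compresses it.
\end{proof}

\section{Surgery Below the Critical Dimension}

\begin{definition}
The map $p$ is \emph{prepared} if it is a $k$-connected $\Pi$-equivalence and $K_i(P,\bd P)=0$ for $i<l$.
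\end{definition}

If $p$ is prepared, the exact sequence of kernels and the Hurewicz theorem show that $\bd p$ is $(l-1)$-connected. If in addition $n$ is odd, they show that $\pi_{k+1}(\bd p)\to\pi_{k+1}(p)$ is onto.

\begin{proposition}\label{prop:prepare}
After finitely many surgeries and subtractions, $p$ is prepared.
\end{proposition}

\begin{proof}
We work first on the boundary, with $d=n-1$, and then in the interior, with $d=n$. Suppose that the map in question is $j$-connected, where $2j+2\le d$; we can start with $j=0$. The Borel constructions have the homotopy types of complexes with finite skeleta, so attaching finitely many $(j+1)$-cells to the source makes the map $(j+1)$-connected. By Lemma~\ref{lem:position}(1) we can take the attaching maps in $\bd Q$ or $Q$. By (W1) and Lemma~\ref{lem:lift} we can do surgery on them. The trace is then $(j+1)$-connected over the target. It is obtained from its new end by attaching free cells of dimension $d-j\ge j+2$, so the new end is $(j+1)$-connected over the target as well.

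In this way $\bd p$ becomes $(l-1)$-connected and $p$ becomes $k$-connected. Then $p$ is a $\Pi$-equivalence and $K_i(P,\bd P)=0$ for $i<k$. This finishes the proof if $n$ is even.

If $n=2k+1$, the module $K_k(P,\bd P)$ is finitely generated, being the lowest homology of a finite pair. Represent generators by compressible $k$-discs, using Lemma~\ref{lem:discs}. Make their projections to $Q$ disjoint embeddings by general position, lift the homotopy, and subtract the discs. By Lemma~\ref{lem:subtract} the result is prepared.
\end{proof}

\section{The Surgery Kernel}

Suppose that $p$ is prepared. By the Hurewicz theorem,
\[
 \pi_{k+1}(p)=\pi_{k+1}(\bar Y,\bar P)=H_{k+1}(\bar Y,\bar P;\Lambda).
\]

\begin{proposition}\label{prop:free}
The group $H_i(\bar Y,\bar P;\Lambda)$ vanishes for $i\ne k+1$. After further subtractions, which leave $p$ prepared, $\pi_{k+1}(p)$ is a finitely generated free $\Lambda$-module.
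\end{proposition}

\begin{proof}
By Lemma~\ref{lem:sing}, the chain complex $C$ of $(\bar Y,\bar P)$ over $\Lambda$ is equivalent to the mapping cone of $C_*(\bar P,\bar\Sigma)\to C_*(\bar Y,\bar Y^s)$. So it is equivalent to a finite free complex. Its homology vanishes below degree $k+1$.

If $C$ is not contractible, let $d$ be the largest degree in which $H^d(\bar Y,\bar P;\B)\ne0$ for some $\B$. Then $H^d(\bar Y,\bar P;-)$ is right exact. The fibers of the principal bundle $EW\times Y\to\bar Y$ are coherently oriented closed $w$-manifolds, so integration over the fiber maps the local system $H^w(W;\B)$ onto $\B$. The top corner of the Serre spectral sequence therefore gives
\[
 H^{d+w}(Y,P;\B)\cong H^d\bigl(\bar Y,\bar P;H^w(W;\B)\bigr)\twoheadrightarrow H^d(\bar Y,\bar P;\B)\ne0 .
\]
By \eqref{eq:duality}, $K_{n-d+1}(P,\bd P;\B\otimes\omega)\ne0$. As $p$ is prepared, $n-d+1\ge l$, that is, $d\le k+1$.

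We can now split contractible summands off both ends of $C$ until only a finitely generated projective module in degree $k+1$ remains. It is stably free, because $C$ is equivalent to a finite free complex.

Subtract a small unknotted $(l-1)$-disc near $\bd Q$. By Lemma~\ref{lem:subtract}, the new map $p'$ is prepared and $\bar P\simeq\bar P'\cup D^{k+1}$. The homology sequence of the triple is
\[
 0\to\Lambda\to\pi_{k+1}(p')\to\pi_{k+1}(p)\to0,
\]
and it splits. Finitely many repetitions make the module free.
\end{proof}

Let $x_1,\dots,x_r$ be a basis of $\pi_{k+1}(p)$, represented by $k$-spheres in the interior of $P$ with null-homotopies in $Y$. Attaching free cells along them gives an equivalence
\begin{equation}\label{eq:cells}
 P\cup\coprod_{i=1}^r W\times D^{k+1}\xrightarrow{\ \simeq\ }Y,
\end{equation}
since on Borel constructions this map is an isomorphism on $\pi_1$ and on homology with coefficients in $\Lambda$.

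An $l$-disc $\Delta$ in $(P_0,\bd P_0)$ has an intersection number $\Delta\cdot x_i\in\Lambda$. It is the usual count, with signs and elements of $\Gamma$, of the transverse crossings of the two projections in $Q$. The sphere may meet $\Sigma$, but the disc does not, so there are finitely many crossings.

\begin{proposition}\label{prop:dual}
There are compressible $l$-discs $\Delta_1,\dots,\Delta_r$ with $\Delta_j\cdot x_i=\delta_{ij}$.
\end{proposition}

\begin{proof}
Let $Z=\coprod_i W\times S^k$, an orientable closed manifold of dimension $k+w=m-l$, and let $z\colon Z\to P$ be the attaching map in \eqref{eq:cells}. The system $\omega$ is trivial on $Z$, because $W$-bundles over $W\times D^{k+1}$ are trivial. Put $\B=\Z\pi\otimes\omega$. We have isomorphisms
\[
 K_l(P,\bd P)\cong H^{k+w+1}(Y,P;\B)\cong H^{k+w}(Z;\B)\cong H_0(Z;\Z\pi)\cong\Lambda^r .
\]
The first is \eqref{eq:duality}. The second comes from \eqref{eq:cells}, excision, and the coboundary of the pair $(\coprod W\times D^{k+1},Z)$. The third is Poincar\'e duality in $Z$. For the last, $H_0(W;\Z\pi)$ is free abelian on the components of the homotopy fiber of an orbit map $W\to Y$, and that fiber is $\Omega\bar Y$.

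The composite takes $u$ to the Poincar\'e dual of $z^*u^*$. If $u$ is represented by a disc $\Delta$ in $P_0$, this is the class of the transverse intersection of $z$ with $\Delta$. Since $W$ acts freely on $P_0$, the points of that intersection correspond exactly to the crossings in $Q$, and the element of $\Gamma$ attached to each is the usual loop through the crossing. So the composite records the numbers $\Delta\cdot x_i$, up to orientation conventions that contribute one sign for each $i$ and each element of $\Gamma$. Now apply Lemma~\ref{lem:discs} to the preimages of the standard basis vectors, with suitable signs.
\end{proof}

\section{The $\Pi$-$\Pi$ Theorem}

\begin{theorem}[$\Pi$-$\Pi$ Theorem]\label{thm:main}
Let $f\colon(M,\bd M)\to(X,\bd X)$ be a normal map that has degree one on fixed sets and satisfies Condition~\ref{cond}. Suppose that $\bd X^H\to X^H$ is an equivalence of fundamental groupoids for every $H$. Then $f$ is normally cobordant to a $G$-homotopy equivalence of pairs.
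\end{theorem}

\begin{proof}
By the induction of Section~\ref{sec:orbit}, it suffices to make $p$ an equivalence of pairs by surgeries and subtractions. It is enough that $p$ become a homotopy equivalence and remain a $\Pi$-equivalence. For then $K_*(P,\bd P)=0$ by \eqref{eq:duality}, so $K_*(\bd P)=0$, and $\bd p$ is a homotopy equivalence too. By Propositions~\ref{prop:prepare} and~\ref{prop:free}, we may assume that $p$ is prepared and that $\pi_{k+1}(p)$ has a basis $x_1,\dots,x_r$.

\vskip 1ex
\noindent\emph{Case $n=2k$.}
Take the $k$-discs $\Delta_j$ of Proposition~\ref{prop:dual}. By (W2) we can make their projections to $Q$ disjoint embeddings. Subtract them. By Lemma~\ref{lem:subtract}, $p'$ is a $\Pi$-equivalence and $\bar P$ is obtained from $\bar P'$ by attaching $k$-cells normal to the discs. By \eqref{eq:cells}, $\bar Y$ is obtained from $\bar P$ by attaching $(k+1)$-cells along the $x_i$. The boundary map
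\[
 H_{k+1}(\bar Y,\bar P;\Lambda)\to H_k(\bar P,\bar P';\Lambda)
\]
counts the crossings of the spheres with the discs, so its matrix is the identity up to signs. Hence $H_*(\bar Y,\bar P';\Lambda)=0$, and $p'$ is a homotopy equivalence.

\vskip 1ex
\noindent\emph{Case $n=2k+1$.}
The maps $\pi_{k+1}(\bd g)\to\pi_{k+1}(\bd p)\to\pi_{k+1}(p)$ are onto, the first by Lemma~\ref{lem:position}(1) and the second because $p$ is prepared. So we can regard the $x_i$ as elements of $\pi_{k+1}(\bd g)$. Apply Proposition~\ref{prop:dual} to these spheres, pushed into a collar. The discs $\Delta_j$ give elements of $\pi_{k+2}(g,\bd g)$, whose boundaries $y_j\in\pi_{k+1}(\bd g)$ map to zero in $\pi_{k+1}(p)$. Changing their signs if necessary, we have
\[
 \lambda(x_i,y_j)=\delta_{ij},\qquad \lambda(y_i,y_j)=0,\qquad \mu(y_j)=0
\]
in the $2k$-manifold $\bd Q$. The first equation restates the duality of the discs. For the other two, the $y_j$ bound immersed $(k+1)$-discs in $Q$ by (W1). In general position the double points of these discs form circles and arcs. The two ends of each arc make cancelling contributions, because $\pi_1\bd Q=\pi_1Q$.

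Choose $a_j\in\Lambda$ representing $\mu(x_j)$, and put
\[
 x_j'=x_j-y_ja_j-\sum_{i<j}y_i\,\lambda(x_i,x_j).
\]
The formulas in (W3) give $\mu(x_j')=0$, and $\lambda(x_i',x_j')=0$ for $i<j$. So the $x_j'$ are represented by disjoint embeddings in $\bd Q$. Do surgery on them, by Lemma~\ref{lem:lift}, and glue the trace to $M$. This attaches free $(k+1)$-cells to $P$ along the original basis of $\pi_{k+1}(p)$, so the new map is a homotopy equivalence by \eqref{eq:cells}. The trace is built on its two ends by free cells of dimensions $k+1$ and $k\ge3$, so the new map is still a $\Pi$-equivalence.

Repeating the argument for each orbit of components of $X^H$, and then for each $H$, completes the proof.
\end{proof}

We now recover the theorem of Costenoble and Waner. In our notation, their hypotheses on $\tau$ are as follows.
\begin{itemize}
\item \emph{Dimension}: $|\tau_y^H|-|WH|\ge6$ when $y\in X$ has isotropy $H$.
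\item \emph{Gap}: if $H\le L$ and $y\in X^L$, then $\tau_y^H=\tau_y^L$ or $|\tau_y^H|-|WH|\ge2|\tau_y^L|$.
\item \emph{Ideal}: if $y\in X^H$, then $d_A(s_A+1)\ge|\tau_y^H|-|WH|+1$ for every irreducible representation $A$ of $H$ that occurs in $\tau_y$.
\end{itemize}
We have stated the first and third in the forms in which they are used in \cite{CW} (see Definition 6.4 and the proof of Lemma 5.4 there). The wording of the theorem refers to the dimensions of fixed sets. If orbits were not discounted, free torus actions would make it assert the smooth $\pi$-$\pi$ theorem in dimension four. We return to the third hypothesis after Example~\ref{ex:bundle}.

\begin{corollary}\label{cor:CW}
Let $f$ be a degree one normal map to a $G$-Poincar\'e duality pair $(X,\bd X)$ whose dimension $\tau$ satisfies these three hypotheses, and let $\Pi_G\bd X\to\Pi_GX$ be an equivalence over the orbit category. Assume also that
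\begin{enumerate}
\item[(i)] if $(H,Y)$ and $(L,Y')$ are isotropy components with $H\subsetneq L$ and $Y'\subset Y$, then $Y$ and $Y'$ have different formal dimensions; and
\item[(ii)] after passing to a stably equivalent normal map, for each isotropy component $(H,Y)$, every nontrivial irreducible representation of $H$ that occurs in $\xi_y$ also occurs in $\tau_y$.
\end{enumerate}
Then $f$ is normally cobordant to a $G$-homotopy equivalence of pairs.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:compare} gives the degree condition, and the equivalence of groupoids restricts to one on each fixed set. The gap hypothesis and (i) give Condition~\ref{cond}(2). Condition~\ref{cond}(1) is assumed when $Y$ has a point with isotropy $H$, and otherwise it follows from (2). The dimension count in Lemma~\ref{lem:position} now shows that $P_0$ is nonempty, so $\Lie(G/H)\subset\tau_y$. With (ii), this means that the ideal inequality applies to every $A$ in Condition~\ref{cond}(3), and $n+1\ge\lfloor n/2\rfloor+2$.
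\end{proof}

Both provisos hold for the identity map of a $G$-manifold with any bundle data, since such data are stably equivalent to data with $\xi=0$. So whenever the conclusion is true, the normal cobordism class has a representative satisfying (i) and (ii), after a change of target by a $G$-homotopy equivalence.

In \cite{CW}, proviso (i) is used when Theorem 5.5 is applied in the proof of Theorem 6.5. Proviso (ii) is used in Corollary 5.3, where an irreducible absent from the tangent space is treated as a trivial case. We end by showing that neither can be dropped.

Let $T=S^1\times S^1$ have its Lie framing. The resulting spin structure is the only one on $T$ with Arf invariant $1$. Let $X_0=S^2\times D^4$. Taking the transverse preimage of $S^2\times0$ turns framed cobordisms over $(X_0,\bd X_0)$ into framed cobordisms of closed surfaces.

\begin{example}\label{ex:isotropy}
Let $G=\Z/2$ act trivially on $X=X_0$, and let
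\[
 M=X_0\amalg(G\times T\times D^4).
\]
Map the first summand by the identity and the second by a constant map $G\times T\to S^2$ times the identity of $D^4$. With the given framings this is a degree one normal map, and it satisfies every hypothesis of Corollary~\ref{cor:CW} except (i).

In any normal cobordism of it, the tangent representations at fixed points are trivial, so each component is either fixed or free. A manifold $G$-equivalent to $X$ is connected and has a fixed point, so it could only lie in the fixed part. The quotient of the free part would then give a framed null-cobordism of $T$, which is impossible. For an effective example, let $\Z/4$ act through $G$ and multiply by the unit disc in three copies of its faithful plane representation.
\end{example}

\begin{example}\label{ex:bundle}
Let $G=\Z/5$, with nontrivial real irreducibles $A_1$ and $A_2$. A degree one map $T\to S^2$ gives
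\[
 f\colon M=T\times D^4\times D(A_2^3)\to X=X_0\times D(A_2^3).
\]
Take $\xi=A_1$ and $\eta=\R^6\oplus A_2^3\oplus A_1$. Let $t$ be the evident trivialization of $TM$, together with multiplication on $A_1\cong\mathbb C$ by the first coordinate of $T$. Every hypothesis of Corollary~\ref{cor:CW} holds except (ii).

Suppose that $N$ is a normal cobordism from $M$ to a $G$-homotopy equivalence $M'\to X$. Over the framed manifold $N^G$, the $A_1$-isotypic part of the bundle data is an automorphism of a complex bundle. Its determinant defines a class $u\in H^1(N^G;\Z/2)$. This class is nonzero on $T$, and it is zero on the simply connected manifold $(M')^G$. We obtain a spin cobordism, carrying $u$, from $T$ to a surface on which $u=0$. Twisting the spin structure by $u$ changes the Arf invariant at one end and not at the other, a contradiction.
\end{example}

Read literally, \cite[Definition 3.8(3)]{CW} omits the terms involving $\Lie(G/H)$ from the ideal inequality. That reading would not suffice, even with (i) and (ii). To see this, induce Example~\ref{ex:bundle} up to the semidirect product of $\Z/5$ with a torus whose Lie algebra is $(A_1\oplus A_2)^3$. Then $A_1$ occurs three times in $\tau$, so the literal inequality and (ii) both hold. Every normal cobordism is induced from $\Z/5$, so the obstruction remains.

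\begin{thebibliography}{99}

\bibitem{CWbook} S. R. Costenoble and S. Waner, \emph{Equivariant ordinary homology and cohomology}, Lecture Notes in Math. 2178, Springer, 2016.

\bibitem{CW} S. R. Costenoble and S. Waner, \emph{The equivariant Spivak normal bundle and equivariant surgery for compact Lie groups}, arXiv:1705.10909.

\bibitem{DP} K. H. Dovermann and T. Petrie, \emph{$G$ surgery II}, Mem. Amer. Math. Soc. 37 (1982), no. 260.

\bibitem{DR} K. H. Dovermann and M. Rothenberg, \emph{Equivariant surgery and classification of finite group actions on manifolds}, Mem. Amer. Math. Soc. 71 (1988), no. 379.

\bibitem{Ha} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{HKK} K. Hilman, D. Kirstein, and C. Kremer, \emph{Parametrised Poincar\'e duality and equivariant fixed points methods}, arXiv:2405.17641.

\bibitem{Il} S. Illman, \emph{The equivariant triangulation theorem for actions of compact Lie groups}, Math. Ann. 262 (1983), 487--501.

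\bibitem{KK} D. Kirstein and C. Kremer, \emph{Semifree isovariant Poincar\'e spaces and the gap condition}, arXiv:2510.23318.

\bibitem{Lu} W. L\"uck, \emph{Transformation groups and algebraic $K$-theory}, Lecture Notes in Math. 1408, Springer, 1989.

\bibitem{LM} W. L\"uck and I. Madsen, \emph{Equivariant $L$-theory I}, Math. Z. 203 (1990), 503--526.

\bibitem{Mo} M. Morimoto, \emph{Equivariant surgery theory for homology equivalences under the gap condition}, Publ. Res. Inst. Math. Sci. 42 (2006), 481--506.

\bibitem{Pe} T. Petrie, \emph{$G$ maps and the projective class group}, Comment. Math. Helv. 51 (1976), 611--626.

\bibitem{Wall} C. T. C. Wall, \emph{Surgery on compact manifolds}, 2nd ed., Math. Surveys Monogr. 69, Amer. Math. Soc., 1999.

\end{thebibliography}

\end{document}
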